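\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\vrho}{\varrho}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Second order regularity with log-concave weights]{An elementary proof of second order regularity for $p$-Laplace equations with log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J25, 35J70, 35J92}
\keywords{Stress field, Neumann problems, convex domains, log-concave weights, penalization}

\begin{document}

\begin{abstract}
We give a short proof of the global second order estimate of Antonini, Ciraolo and Pagliarin for the Neumann problem for the $p$-Laplacian with a log-concave weight in a bounded convex domain. The problem is approximated by a single sequence of uniformly elliptic equations in the whole space. No boundary integral appears, and the only regularity result needed is the interior $W^{2,2}$-estimate given by difference quotients. The constants do not depend on the weight or on the dimension.
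\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Sobolev regularity of the stress field
\[
\A(\nabla u)=|\nabla u|^{p-2}\nabla u
\]
of solutions to the Neumann problem
\begin{equation}\label{eq:neu}
\begin{cases}
-\diver\big(\vrho\,\A(\nabla u)\big)=\vrho\,f & \text{in $\Omega$,}\\
\vrho\,\partial_\nu u=0 & \text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Throughout, $p>1$, the set $\Omega\subset\R^n$ is a bounded convex domain of diameter $d_\Omega$, and $\vrho=e^{-h}$ with $h:\Omega\to\R$ convex. The weight may tend to zero at $\partial\Omega$ at any rate, and need not extend continuously to $\overline\Omega$.

For $\vrho\equiv1$, Cianchi and Maz'ya \cite{CM} proved that $f\in L^2(\Omega)$ implies $\A(\nabla u)\in W^{1,2}(\Omega)$. Anisotropic operators and variable coefficients are treated in \cite{ACCFM,GM,MPZ}, and RCD spaces, for a restricted range of $p$, in \cite{BV}. For $p=2$, Da Prato and Lunardi \cite{DL1,DL2} obtained weighted $W^{2,2}$-estimates for several classes of convex potentials $h$. The result for all $p>1$ and all log-concave weights is due to Antonini, Ciraolo and Pagliarin \cite{ACP}, and our purpose is to give a simpler proof of it.

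We first fix the notation. For $1\le r<\infty$, we write $L^r(\Omega;\vrho)$ for the Lebesgue space of the measure $\vrho\,dx$, and $\|\cdot\|_{r}$ for its norm. The space $W^{1,r}(\Omega;\vrho)$ consists of the functions in $L^r(\Omega;\vrho)$ whose distributional gradient is in $L^r(\Omega;\vrho)$. Matrices carry the Frobenius norm, and $r'=r/(r-1)$. A function $u\in W^{1,p}(\Omega;\vrho)$ is a weak solution to \eqref{eq:neu} if
\begin{equation}\label{eq:weak}
\int_\Omega \A(\nabla u)\cdot\nabla\vphi\,\vrho\,dx=\int_\Omega f\,\vphi\,\vrho\,dx
\quad\text{for all $\vphi\in W^{1,p}(\Omega;\vrho)$.}
\end{equation}
The associated energy is
\[
\F(v)=\frac1p\int_\Omega|\nabla v|^p\,\vrho\,dx-\int_\Omega f\,v\,\vrho\,dx .
\]

\begin{theorem}\label{thm:main}
Let $p>1$, let $\Omega\subset\R^n$ be a bounded convex domain, and let $\vrho:\Omega\to(0,\infty)$ be log-concave. Let $f\in L^2(\Omega;\vrho)\cap L^{p'}(\Omega;\vrho)$ satisfy $\int_\Omega f\vrho\,dx=0$, and let $u\in W^{1,p}(\Omega;\vrho)$ be a weak solution to \eqref{eq:neu}. Then $\A(\nabla u)\in W^{1,2}(\Omega;\vrho)$, and
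\begin{align}
\int_\Omega|\nabla\A(\nabla u)|^2\,\vrho\,dx&\le C_0\int_\Omega f^2\,\vrho\,dx,\label{est1}\\
\int_\Omega|\A(\nabla u)|^2\,\vrho\,dx&\le C_1\int_\Omega f^2\,\vrho\,dx,\label{est2}
\end{align}
where
\[
C_0=\frac12\Big(p-1+\frac1{p-1}\Big),\qquad C_1=\big(1+\sqrt{C_0}\,\big)^2\,d_\Omega^2 .
\]
\end{theorem}

This contains the main result of \cite{ACP}, namely Theorem 1.1 there. The constant $C_0$ is the one found in that paper. Estimate \eqref{est2} is slightly stronger than its counterpart in \cite{ACP}, where the $L^{p'}$-norm of $f$ also appears and the constant depends on $n$ and $\vrho$.

\medskip

The proof in \cite{ACP} applies a weighted Reilly identity on smooth convex subdomains, and this calls for solutions which are smooth up to the boundary. The domain, the weight, the operator and the datum are therefore all regularized, and then restored in three successive limits. Along the way one uses local and global $L^\infty$-bounds, the $C^{1,\alpha}$-estimates of DiBenedetto, Tolksdorf and Lieberman, higher boundary regularity for Neumann problems, and Pr\'ekopa's theorem. Boundary regularity theory also underlies the recent variant on manifolds in \cite{Li}.

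None of these tools is needed here. We approximate $\vrho$ \emph{from above} by positive log-concave weights $\vrho_k$ on all of $\R^n$, so that there is no boundary. At the same time we approximate $\A$ by fields of \emph{linear growth}, so that difference quotients give all the regularity we use. The right-hand side $\vrho f$ is left untouched. Since $\vrho_k\ge\vrho$, the datum $f\vrho/\vrho_k$ of the new problem has no larger norm than $f$, and every bound for the weight $\vrho_k$ is also a bound for $\vrho$. One passage to the limit then ends the proof.

The ingredients have known origins. Replacing a convex domain by a convex penalization in $\R^n$ is the method of Da Prato and Lunardi \cite{DL1,DL2} for linear equations. Uniformly elliptic approximations with a controlled ellipticity ratio are used by Cianchi and Maz'ya \cite{CM}. The matrix inequality \eqref{eq:matrix}, and its use with the div--curl identity in $\R^n$, are due to Guarnotta and Mosconi \cite{GM}. The weighted form of that identity is Bochner's formula, which is also the starting point of \cite{ACP}. Our contribution is to combine these ideas so that the regularity theory of the $p$-Laplacian drops out. Apart from textbook facts on Sobolev spaces and convex functions, everything is proved below.

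\medskip

Section \ref{sec:prelim} defines the two approximations. Section \ref{sec:poincare} contains two facts on weighted Sobolev spaces, and Section \ref{sec:fields} two lemmas on vector fields. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:local} we observe that it implies a local estimate at the boundary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log-concave weights and their approximation}
After a translation, we assume that $0\in\Omega$. The convex function $h$ is continuous and lies above an affine function, so $M=\sup_\Omega\vrho$ is finite. If $z$ lies on the segment $[x,y]\subset\Omega$, then $\vrho(z)\ge\min\{\vrho(x),\vrho(y)\}$, and hence
\begin{equation}\label{eq:segment}
\vrho(x)\,\vrho(y)\le M\,\vrho(z).
\end{equation}

We extend $\vrho$ and $f$ by zero outside $\Omega$. For integers $k\ge1$ and $x\in\R^n$, set
\[
h_k(x)=\inf_{y\in\Omega}\big\{h(y)+k|x-y|\big\},\qquad \vrho_k=e^{-h_k}.
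\]
The function $h_k$ is convex and $k$-Lipschitz in $\R^n$, and $h_k\ge\inf_\Omega h+k\dist(\cdot,\Omega)$. For $x\in\Omega$ we have $h_k(x)\le h(x)$, with equality as soon as $k$ exceeds the length of a subgradient of $h$ at $x$. Since $\partial\Omega$ is negligible, it follows that
\begin{equation}\label{eq:rhok}
\vrho\le\vrho_k\le M,\qquad \vrho_k\to\vrho\quad\text{a.e. in $\R^n$.}
\end{equation}

\subsection{Approximation of the stress field}
For $t\ge0$ and $\xi\in\R^n$, set
\[
a_k(t)=\Big(\frac{1+kt^2}{k+t^2}\Big)^{\frac{p-2}2},\qquad
\A_k(\xi)=a_k(|\xi|)\,\xi,\qquad
\Phi_k(\xi)=\int_0^{|\xi|}a_k(t)\,t\,dt .
\]
Then $\A_k=\nabla\Phi_k$ is smooth. The symmetric matrix $\nabla\A_k(\xi)$ has eigenvalues $a_k(t)$ and $a_k(t)+ta_k'(t)$, where $t=|\xi|$, and
\[
\frac{t\,a_k'(t)}{a_k(t)}=(p-2)\,\theta,\qquad \theta=\frac{t^2}{k^{-1}+t^2}-\frac{t^2}{k+t^2}\in[0,1].
\]
So the eigenvalues lie between $a_k(t)$ and $(p-1)a_k(t)$. The fraction defining $a_k$ lies in $[1/k,k]$, and therefore
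\begin{equation}\label{eq:elliptic}
c_k^{-1}\,\mathrm{Id}\le\nabla\A_k\le c_k\,\mathrm{Id}\quad\text{in $\R^n$}
\end{equation}
for some constant $c_k=c(k,p)>0$.

The same fraction lies between $1$ and $t^2$, and tends to $t^2$ as $k\to\infty$. Thus $|\A_k(\xi)|$ lies between $|\xi|$ and $|\xi|^{p-1}$, and
\[
\A_k\to\A,\qquad \Phi_k\to\tfrac1p|\cdot|^p\qquad\text{locally uniformly in $\R^n$.}
\]
From now on, let $q=\min\{p,2\}$. We have $|\A_k(\xi)|\ge|\xi|^{q-1}$ if $|\xi|\ge1$, and $|\A_k(\xi)|\le1$ if $|\xi|\le1$. Consequently,
\begin{equation}\label{eq:growth}
\max\big\{|\xi|^q,\,|\A_k(\xi)|\big\}\le1+\A_k(\xi)\cdot\xi\quad\text{for all $\xi\in\R^n$.}
\end{equation}
Moreover, also along subsequences,
\begin{equation}\label{eq:inverse}
\A_k(\xi_k)\to\zeta\quad\Longrightarrow\quad\xi_k\to\A^{-1}(\zeta),
\end{equation}
because $\{\xi_k\}$ is then bounded and each of its limit points $\xi$ solves $\A(\xi)=\zeta$.

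Finally, we recall the inequality of \cite[Lemma 3.1]{GM}. If $X=\nabla\A_k(\xi)\,S$ with $S$ symmetric, then
\begin{equation}\label{eq:matrix}
|X|^2\le C_0\tr(X^2).
\end{equation}
Indeed, in an orthonormal basis where $\nabla\A_k(\xi)=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$,
\[
|X|^2=\sum_{i,j}\frac{\lambda_i^2+\lambda_j^2}{2}\,S_{ij}^2,\qquad \tr(X^2)=\sum_{i,j}\lambda_i\lambda_j\,S_{ij}^2,
\]
and $\frac12(\lambda_i/\lambda_j+\lambda_j/\lambda_i)\le C_0$, since $\lambda_i/\lambda_j$ lies between $p-1$ and $1/(p-1)$.

\section{Poincar\'e inequality and density of smooth functions}\label{sec:poincare}

The two lemmas of this section follow by inserting \eqref{eq:segment} in the classical unweighted proofs. A sharp Poincar\'e inequality is available in \cite{FNT}, but any constant will do for us. Let $1\le r<\infty$, and denote by $(v)_\vrho$ the mean of $v$ with respect to $\vrho\,dx$.

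\begin{lemma}\label{lem:poincare}
If $v\in W^{1,1}_{loc}(\Omega)$ and $\nabla v\in L^r(\Omega;\vrho)$, then $v\in L^r(\Omega;\vrho)$ and
\[
\|v-(v)_\vrho\|_r\le C(r,\Omega,\vrho)\,\|\nabla v\|_r .
\]
\end{lemma}

\begin{proof}
Let $z_t=(1-t)x+ty$. By \eqref{eq:segment}, for a.e.\ $(x,y)\in\Omega\times\Omega$,
\[
|v(x)-v(y)|^r\vrho(x)\vrho(y)\le M\,d_\Omega^r\int_0^1|\nabla v(z_t)|^r\vrho(z_t)\,dt .
\]
Integrate in $x$ and $y$, and take $z_t$ as a new variable in place of $y$ if $t\ge1/2$, and in place of $x$ otherwise. This gives
\[
\int_\Omega\int_\Omega|v(x)-v(y)|^r\vrho(x)\vrho(y)\,dx\,dy\le 2^nM\,d_\Omega^r\,|\Omega|\,\|\nabla v\|_r^r .
\]
Fubini's theorem shows that $v\in L^r(\Omega;\vrho)$, and Jensen's inequality gives the estimate.
\end{proof}

\begin{lemma}\label{lem:density}
The restrictions to $\Omega$ of functions in $C^\infty_c(\R^n)$ are dense in $W^{1,r}(\Omega;\vrho)$.
\end{lemma}

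\begin{proof}
For $1/2\le\lambda<1$, let $T_\lambda g(x)=g(\lambda x)$. By \eqref{eq:segment}, $\vrho(x)\vrho(0)\le M\vrho(\lambda x)$, so the operators $T_\lambda$ are uniformly bounded on $L^r(\Omega;\vrho)$. As $\lambda\to1$, we have $T_\lambda g\to g$ for $g\in C_c(\Omega)$, and hence for all $g\in L^r(\Omega;\vrho)$. Thus $T_\lambda v\to v$ in $W^{1,r}(\Omega;\vrho)$ for every $v$ in this space. Now $T_\lambda v$ belongs to $W^{1,r}_{loc}(\lambda^{-1}\Omega)$, and $\lambda^{-1}\Omega$ is a neighbourhood of $\overline\Omega$. Since $\vrho\le M$, it suffices to cut off and mollify $T_\lambda v$.
\end{proof}

\section{Two lemmas for vector fields}\label{sec:fields}

In this section all integrals are over $\R^n$, and $\nabla V=(\partial_jV^i)_{i,j}$. The first lemma is Nirenberg's classical interior estimate, see \cite[Section 8.3.1]{Ev}.

\begin{lemma}\label{lem:nirenberg}
If $v\in W^{1,2}_{loc}(\R^n)$ and $\diver\A_k(\nabla v)\in L^2_{loc}(\R^n)$, then $v\in W^{2,2}_{loc}(\R^n)$.
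\end{lemma}

\begin{proof}
Let $\eta\in C^\infty_c(\R^n)$, and let $D_s$ be the difference quotient of step $s\in(0,1)$ in a coordinate direction. Test $\diver\A_k(\nabla v)$ with $D_{-s}(\eta^2D_sv)$. Using \eqref{eq:elliptic} and the bound of difference quotients by gradients, we obtain
\[
c_k^{-1}\|\eta\,D_s\nabla v\|_{L^2(\R^n)}^2\le C\big(1+\|\eta\,D_s\nabla v\|_{L^2(\R^n)}\big),
\]
with $C$ independent of $s$. Hence $\eta\,D_s\nabla v$ stays bounded in $L^2(\R^n)$ as $s\to0$.
\end{proof}

The second lemma takes the place of Reilly's identity.

\begin{lemma}\label{lem:bochner}
Let $\omega=e^{-g}$, with $g:\R^n\to\R$ convex and Lipschitz, and write
\[
\diver_\omega V=\omega^{-1}\diver(\omega V)=\diver V-\nabla g\cdot V .
\]
Let $V\in W^{1,2}_{loc}(\R^n;\R^n)$ be such that $V$ and $\diver_\omega V$ belong to $L^2(\R^n;\omega)$, and $|\nabla V|^2\le C_0\tr[(\nabla V)^2]$ a.e. Then
\[
\int|\nabla V|^2\,\omega\,dx\le C_0\int(\diver_\omega V)^2\,\omega\,dx .
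\]
\end{lemma}

\begin{proof}
Suppose first that $g$ is smooth, and let $Z\in C^\infty_c(\R^n;\R^n)$. We have $\partial_j\diver_\omega Z=\diver_\omega\partial_jZ-\partial_j\nabla g\cdot Z$, so two integrations by parts give
\[
\int(\diver_\omega Z)^2\,\omega\,dx=-\int Z\cdot\nabla(\diver_\omega Z)\,\omega\,dx
=\int\big(\tr[(\nabla Z)^2]+\nabla^2g\,Z\cdot Z\big)\,\omega\,dx .
\]
By convexity,
\begin{equation}\label{eq:bochner}
\int\tr[(\nabla Z)^2]\,\omega\,dx\le\int(\diver_\omega Z)^2\,\omega\,dx .
\end{equation}
This inequality involves only first derivatives of $g$ and $Z$. By mollifying $g$, and then $Z$, it extends to every convex Lipschitz $g$ and every compactly supported $Z\in W^{1,2}(\R^n;\R^n)$.

Take $Z=\eta V$, where $\eta(x)=\min\{1,(2-|x|/R)_+\}$. Then
\[
\diver_\omega Z=\eta\diver_\omega V+V\cdot\nabla\eta,\qquad \nabla Z=\eta\nabla V+V\otimes\nabla\eta .
\]
Since $|\nabla\eta|\le1/R$ and $\tr[(V\otimes\nabla\eta)^2]=(V\cdot\nabla\eta)^2\ge0$, we have
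\[
\tr[(\nabla Z)^2]\ge C_0^{-1}\eta^2|\nabla V|^2-2R^{-1}\eta\,|\nabla V|\,|V| .
\]
Let $\|\cdot\|$ be the norm of $L^2(\R^n;\omega)$, and set $N_R=\|\eta\nabla V\|<\infty$. Then \eqref{eq:bochner} yields
\[
C_0^{-1}N_R^2\le\big(\|\diver_\omega V\|+R^{-1}\|V\|\big)^2+2R^{-1}\|V\|\,N_R .
\]
Hence $N_R$ stays bounded as $R\to\infty$, and the conclusion follows by monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\emph{Step 1. The approximating problems.}
Let $X_k$ be the space of all $v\in W^{1,2}_{loc}(\R^n)$ with $\nabla v\in L^2(\R^n;\vrho_k)$, modulo constants. By the usual Poincar\'e inequality on balls, it is a Hilbert space with norm $\|\nabla v\|_{L^2(\R^n;\vrho_k)}$. Define
\[
\F_k(v)=\int_{\R^n}\Phi_k(\nabla v)\,\vrho_k\,dx-\int_\Omega f\,v\,\vrho\,dx .
\]
The last term is a bounded linear functional on $X_k$, because of Lemma \ref{lem:poincare}, the inequality $\vrho\le\vrho_k$, and the fact that $f\in L^2(\Omega;\vrho)$ has mean zero. By \eqref{eq:elliptic}, $\F_k$ is convex, continuous and coercive. It therefore has a minimizer $u_k$, which we normalize by $(u_k)_\vrho=0$. The field $V_k=\A_k(\nabla u_k)$ belongs to $L^2(\R^n;\vrho_k)$ and satisfies
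\begin{equation}\label{eq:EL}
\int_{\R^n}V_k\cdot\nabla\vphi\,\vrho_k\,dx=\int_\Omega f\,\vphi\,\vrho\,dx\quad\text{for all $\vphi\in X_k$.}
\end{equation}

\medskip
\noindent\emph{Step 2. Uniform estimates.}
Since $\vrho_k$ is positive and locally Lipschitz, \eqref{eq:EL} gives
\[
\diver V_k-\nabla h_k\cdot V_k=-f\vrho/\vrho_k\quad\text{in $\R^n$.}
\]
In particular $\diver V_k\in L^2_{loc}(\R^n)$, and $u_k\in W^{2,2}_{loc}(\R^n)$ by Lemma \ref{lem:nirenberg}. As $\A_k$ is smooth and Lipschitz, $V_k\in W^{1,2}_{loc}(\R^n;\R^n)$ and $\nabla V_k=\nabla\A_k(\nabla u_k)\,\nabla^2u_k$. In view of \eqref{eq:matrix}, Lemma \ref{lem:bochner} applies with $\omega=\vrho_k$. Using $\vrho\le\vrho_k$ twice, we find
\begin{equation}\label{eq:key}
\int_\Omega|\nabla V_k|^2\,\vrho\,dx\le\int_{\R^n}|\nabla V_k|^2\,\vrho_k\,dx
\le C_0\int_\Omega f^2\,\frac{\vrho^2}{\vrho_k}\,dx\le C_0\int_\Omega f^2\,\vrho\,dx .
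\end{equation}

Next, take $\vphi=u_k$ in \eqref{eq:EL}. Note that $V_k\cdot\nabla u_k\ge0$, and that $f\in L^{q'}(\Omega;\vrho)$ because $q'=\max\{p',2\}$. By \eqref{eq:growth} and Lemma \ref{lem:poincare},
\[
\max\big\{\|\nabla u_k\|_q^q,\,\|V_k\|_1\big\}\le\int_\Omega\vrho\,dx+\int_\Omega f\,u_k\,\vrho\,dx\le C\big(1+\|\nabla u_k\|_q\big),
\]
with $C$ independent of $k$. Since $q>1$, both $\|\nabla u_k\|_q$ and $\|V_k\|_1$ are bounded. By Lemma \ref{lem:poincare} and \eqref{eq:key}, it follows that $\{u_k\}$ is bounded in $W^{1,q}(\Omega;\vrho)$ and $\{V_k\}$ is bounded in $W^{1,2}(\Omega;\vrho)$.

\medskip
\noindent\emph{Step 3. Passage to the limit.}
Along a subsequence,
\[
u_k\rightharpoonup w\ \text{ in $W^{1,q}(\Omega;\vrho)$},\qquad V_k\rightharpoonup V\ \text{ in $W^{1,2}(\Omega;\vrho)$},\qquad V_k\to V\ \text{ a.e. in $\Omega$.}
\]
The last property comes from Rellich's theorem on balls compactly contained in $\Omega$, where $\vrho$ is bounded away from zero. By \eqref{eq:inverse}, $\nabla u_k\to\A^{-1}(V)$ a.e.\ in $\Omega$. Weak and a.e.\ limits agree, so $V=\A(\nabla w)$ and $\nabla u_k\to\nabla w$ a.e.\ in $\Omega$.

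We claim that $\nabla w=\nabla u$. For every $\vphi\in C^\infty_c(\R^n)$,
\[
\F(w)\le\liminf_{k\to\infty}\F_k(u_k)\le\lim_{k\to\infty}\F_k(\vphi)=\F(\vphi).
\]
The first inequality follows from $\Phi_k\ge0$, $\vrho_k\ge\vrho$, Fatou's lemma, and the weak convergence of $u_k$ in $L^q(\Omega;\vrho)$. The second is the minimality of $u_k$. The equality follows from \eqref{eq:rhok} by dominated convergence. In particular $\nabla w\in L^p(\Omega;\vrho)$, so $w\in W^{1,p}(\Omega;\vrho)$ by Lemma \ref{lem:poincare}. As $\F$ is continuous on $W^{1,p}(\Omega;\vrho)$, Lemma \ref{lem:density} gives $\F(w)\le\F(u)$. Testing \eqref{eq:weak} with $w-u$, we rewrite this as
\[
\int_\Omega\Big(\frac{|\nabla w|^p}p-\frac{|\nabla u|^p}p-\A(\nabla u)\cdot(\nabla w-\nabla u)\Big)\,\vrho\,dx\le0 ,
\]
and the claim follows from the strict convexity of $|\cdot|^p$.

Thus $\A(\nabla u)=V\in W^{1,2}(\Omega;\vrho)$, and \eqref{est1} follows from \eqref{eq:key} by weak lower semicontinuity.

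\medskip
\noindent\emph{Step 4. Proof of \eqref{est2}.}
Since $V$ and $f$ are in $L^2(\Omega;\vrho)$, Lemma \ref{lem:density} extends \eqref{eq:weak} to all $\vphi\in W^{1,2}(\Omega;\vrho)$. Choose $\vphi=x\cdot V$, and recall that $|x|\le d_\Omega$ in $\Omega$. Then
\[
\|V\|_2^2=\int_\Omega x\cdot\big(f\,V-\nabla V\,V\big)\,\vrho\,dx\le d_\Omega\big(\|f\|_2+\|\nabla V\|_2\big)\|V\|_2 ,
\]
and \eqref{est2} follows from \eqref{est1}. \qed

\section{A remark on local estimates}\label{sec:local}

Local estimates at the boundary of unbounded convex domains are obtained in \cite{ACP} through a separate approximation scheme. For $p\le2$ they follow directly from Theorem \ref{thm:main}, because a concave cut-off function can be absorbed in the weight. This gives the gradient estimate of \cite[Theorem 1.2]{ACP} for all radii, and without assuming that $\vrho$ is continuous up to the boundary. We do not treat the local estimate for $p>2$ of \cite[Theorem 1.3]{ACP}.

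\begin{corollary}
Let $1<p\le2$, and let $\vrho$ be a positive log-concave function on a convex domain $\Omega$, possibly unbounded. Let $x_0\in\overline\Omega$, $R>0$ and $D=\Omega\cap B_{2R}(x_0)$. Suppose that $u\in W^{1,p}(D;\vrho)$ and $f\in L^{p'}(D;\vrho)$ satisfy the identity in \eqref{eq:weak} for all $\vphi\in C^\infty_c(B_{2R}(x_0))$. Then $V=\A(\nabla u)$ belongs to $W^{1,2}(\Omega\cap B_R(x_0);\vrho)$, and
\[
\int_{\Omega\cap B_R(x_0)}|\nabla V|^2\,\vrho\,dx\le C(p)\int_D\big(f^2+R^{-2}|V|^2\big)\,\vrho\,dx<\infty .
\]
\end{corollary}

\begin{proof}
Let $\psi=1-|x-x_0|^2/(4R^2)$, and set
\[
\tilde\vrho=\psi^{p'}\vrho,\qquad \tilde f=f-p'\,V\cdot\nabla\psi/\psi\qquad\text{in $D$.}
\]
The weight $\tilde\vrho$ is positive and log-concave in $D$. Since $V\in L^{p'}(D;\vrho)$ and $p'\ge2$, we have $V\in L^2(D;\vrho)$ and $\tilde f\in L^{p'}(D;\tilde\vrho)\subset L^2(D;\tilde\vrho)$. For $\vphi\in C^\infty_c(\R^n)$, the function $\psi^{p'}\vphi$ lies in $W^{1,p}_0(B_{2R}(x_0))$, so it is an admissible test function. This gives
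\[
\int_DV\cdot\nabla\vphi\,\tilde\vrho\,dx=\int_D\tilde f\,\vphi\,\tilde\vrho\,dx .
\]
By Lemma \ref{lem:density}, the identity holds for all $\vphi\in W^{1,p}(D;\tilde\vrho)$, and $\vphi=1$ shows that $\tilde f$ has mean zero. Now apply Theorem \ref{thm:main} to $D$, $\tilde\vrho$ and $\tilde f$. The estimate follows because $\psi\ge3/4$ in $B_R(x_0)$, and $\tilde f^2\tilde\vrho\le2\big(f^2+(p'/R)^2|V|^2\big)\vrho$ in $D$.
\end{proof}

\end{document}
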